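\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Hutz--Stoll bounds \\ for the size of a binary form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
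  We give a short, self-contained proof of the theorem of Hutz and
  Stoll~\cite{HS} that bounds the size of a stable binary form by means of its
  Julia invariant and its covariant point, and thereby limits the search for a
  smallest form in an $\SL(2,\Z)$-orbit. The main step writes the normalized size
  of any form as an average of sizes of forms whose roots lie on the unit circle.
  The constants in the upper and in the lower bound can then be read off from
  the coefficients.
\end{abstract}

\maketitle


\section{Introduction}

The \emph{size} of a complex binary form
$F = a_0 x^n + a_1 x^{n-1} y + \ldots + a_n y^n$ is the number
\begin{equation} \label{E:size}
  \|F\| = \sum_{\ell=0}^n |a_\ell|^2
        = \int_0^1 \bigl|F(e^{2\pi i \tau}, 1)\bigr|^2 \, d\tau \,.
\end{equation}
To make $\|F\|$ small by a unimodular change of variables, one can use the reduction
theory of Julia~\cite{Julia} and of Stoll and Cremona~\cite{SC}. It attaches
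to each stable form~$F$ an invariant~$\theta(F)$ and a covariant point~$z(F)$ in
hyperbolic space, and it moves $z(F)$ close to a base point~$j$. The resulting form
need not be the smallest one in its orbit. Hutz and Stoll~\cite[Theorem~4.7]{HS} showed
how far one has to search for the smallest one, by proving that
\[ 2^{1-n} \eps_F(\delta) \le \frac{\|F\|}{\theta(F)}
      \le 2^{-n} \binom{2n}{n} (\cosh \delta)^n \,,
   \qquad \delta = \dist(z(F), j) \,,
\]
where $\eps_F$ is an unbounded increasing function that depends only on the orbit.
Their algorithms for finding smallest representatives, both of binary forms and of
endomorphisms of~$\PP^1$, rest on this theorem. The purpose of this note is to give
a simpler proof of it.

\subsection*{Main Results}

The note contains the following.
\begin{enumerate}
  \item We show that $\|F\|$, suitably normalized, is a convex combination of sizes
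        of monic forms with all roots on the unit circle (Proposition~\ref{P:average}).
        Such a form visibly has size between $2$ and~$\binom{2n}{n}$,
        which accounts for both constants above.
  \item We read off all the required properties of $z(F)$ and~$\eps_F$, including
        the existence and uniqueness of~$z(F)$, from one sum of exponentials
        (Lemma~\ref{L:rays}).
  \item We deduce the full theorem of Hutz and Stoll, with the original constants
        and with both of its criteria for ending the search (Theorem~\ref{T:main}).
\end{enumerate}

\subsection*{Structure of the paper}

Section~\ref{S:red} fixes notation and introduces the function~$R(F,z)$
of~\cite{SC}, whose minimum is~$\theta(F)$. The standard facts on hyperbolic space
listed there are all that we use beyond calculus. As in~\cite{HS}, we then pass from
$\|F\|$ to~$\theta(F)$ by way of~$R(F,j)$.

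Section~\ref{S:circle}, which compares $\|F\|$ with~$R(F,j)$, contains the main
simplification. In \cite[Proposition~4.1]{HS} the two inequalities have separate proofs.
For the lower bound, the roots are reflected into the unit disk, which in effect gives
Gon\c{c}alves' inequality (see~\cite{BMV}), and an auxiliary inequality is checked at
the vertices of a cube. For the upper bound, the integrand in~\eqref{E:size} is estimated
by an $n$th power, whose integral is then expanded, maximized and evaluated.
We replace all of these steps by one identity for a linear factor. The idea of moving
roots to the unit circle is old: an inequality attributed to Schur does this in
the proof of the Erd\H{o}s--Tur\'an theorem; see~\cite[Section~3]{Sound}.
Using the antipodal points as well turns Schur's inequality into an equality,
and this is why we get bounds in both directions.

Section~\ref{S:bounds} compares $R(F,j)$ with~$\theta(F)$ and proves the theorem.
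The use of the inequality of arithmetic and geometric means, the convexity argument
and the final deduction of the search criteria are taken from~\cite[Section~4]{HS};
studying a norm on an orbit through sums of exponentials goes back to
Kempf and Ness~\cite{KN}. What we dispense with is the geometry of the roots on the
Riemann sphere. The two estimates by angles between roots
in~\cite[Proposition~4.3 and Lemma~4.5]{HS} are replaced by the observation that a certain
coefficient is nonzero. We also do not need the two results of Stoll and Cremona
quoted in~\cite{HS}, namely the existence and uniqueness of~$z(F)$
and its description by tangent vectors \cite[Proposition~5.1 and Corollary~5.4]{SC}.

The position of~$z(F)$ relative to the roots has since been studied by
Rosu~\cite{Rosu} and Elezi~\cite{Elezi}, but the only earlier proof of the theorem
that we know of is the one in~\cite{HS}.


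\section{Binary forms and hyperbolic space} \label{S:red}

Let $\HH_3 = \{t + uj : t \in \C,\ u > 0\}$ be hyperbolic upper half-space.
We use the following standard facts; see~\cite[Chapter~1]{EGM}.
The group $\SL(2,\C)$ acts on~$\HH_3$ by isometries, and
\[ g_{t,u} = u^{-1/2} \begin{pmatrix} u & t \\ 0 & 1 \end{pmatrix} \]
sends $j$ to~$t + uj$. The stabilizer of~$j$ is~$\SU(2)$. The geodesics through~$j$,
parametrized by arc length from~$j$, are the curves $s \mapsto \kappa \cdot (e^s j)$
with $\kappa \in \SU(2)$. Finally,
\begin{equation} \label{E:dist}
  \cosh \dist(t + uj, j) = \frac{|t|^2 + u^2 + 1}{2u} \,.
\end{equation}

A matrix $\gamma \in \SL(2,\C)$ acts on forms by $(F \cdot \gamma)(v) = F(\gamma v)$,
where $v$ is the column vector with entries $x$ and~$y$.
Throughout, $F$ is a nonzero complex form of degree $n \ge 3$, factored as
\[ F = L_1 \cdots L_n \qquad\text{with}\qquad L_k = \beta_k x - \alpha_k y \,, \]
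and $m$ is the largest multiplicity of a linear factor. We call $F$ \emph{stable}
if $m < n/2$; in particular, squarefree forms are stable. Following~\cite{SC,HS}, we put
\[ R(F, t + uj) = \prod_{k=1}^n \frac{|\alpha_k - \beta_k t|^2 + |\beta_k|^2 u^2}{u} > 0 \,. \]
The $k$th factor is $\|L_k \cdot g_{t,u}\|$. Since $\SU(2)$ preserves the size of
a linear form, it follows that $R(F, \gamma \cdot j) = \prod_k \|L_k \cdot \gamma\|$
for every $\gamma \in \SL(2,\C)$, and hence that
\begin{equation} \label{E:inv}
  R(F \cdot \gamma, z) = R(F, \gamma \cdot z) \qquad\text{for all $z \in \HH_3$.}
\end{equation}


\section{Forms with roots on the unit circle} \label{S:circle}

We begin with the comparison of $\|F\|$ and
$R(F,j) = \prod_k (|\alpha_k|^2 + |\beta_k|^2)$. Stability plays no role here.

\begin{proposition} \label{P:average}
  The number $2^n \|F\|/R(F,j)$ is a convex combination of sizes of forms
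  $(x - \xi_1 y) \cdots (x - \xi_n y)$ with $|\xi_1| = \ldots = |\xi_n| = 1$.
  Consequently,
  \[ 2 \le \frac{2^n \|F\|}{R(F,j)} \le \binom{2n}{n} \,. \]
\end{proposition}

\begin{proof}
  Write $\alpha_k \bar{\beta}_k = |\alpha_k \beta_k| \, \zeta_k$ with $|\zeta_k| = 1$,
  and put $\lambda_k^{\pm} = \frac{1}{4} (|\alpha_k| \pm |\beta_k|)^2 \ge 0$.
  For $|w| = 1$ we have
  \begin{equation} \label{E:split}
    |\beta_k w - \alpha_k|^2
       = \lambda_k^+ \, |w - \zeta_k|^2 + \lambda_k^- \, |w + \zeta_k|^2 \,,
  \end{equation}
  since both sides equal
  $|\alpha_k|^2 + |\beta_k|^2 - 2 |\alpha_k \beta_k| \Re(\zeta_k \bar{w})$.
  Multiply these $n$~identities and integrate over the unit circle.
  By~\eqref{E:size}, the result is
  \[ \|F\| = \sum_{\sigma \in \{+,-\}^n}
                \lambda_1^{\sigma_1} \cdots \lambda_n^{\sigma_n} \, \|G_\sigma\| \,,
     \qquad\text{where}\quad G_\sigma = \prod_{k=1}^n (x - \sigma_k \zeta_k y) \,.
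  \]
  The weights add up to $\prod_k (\lambda_k^+ + \lambda_k^-) = 2^{-n} R(F,j)$,
  which proves the first claim. The first and last coefficients of~$G_\sigma$ have
  absolute value~$1$, and the coefficient of~$x^{n-\ell} y^\ell$ has absolute value
  at most~$\binom{n}{\ell}$. So
  $2 \le \|G_\sigma\| \le \sum_\ell \binom{n}{\ell}^2 = \binom{2n}{n}$.
\end{proof}

As noted in~\cite{HS}, the two bounds are attained by $x^n - y^n$ and~$(x-y)^n$.


\section{Bounds in terms of the Julia invariant} \label{S:bounds}

In this section $F$ is stable. Fix a point $z_0 = \gamma_0 \cdot j$ with
$\gamma_0 \in \SL(2,\C)$. We follow $R(F,\cdot)$ along the geodesics through~$z_0$
by setting
\[ f_\kappa(s) = \frac{R\bigl(F, \gamma_0 \kappa \cdot (e^s j)\bigr)}{R(F, z_0)}
   \qquad\text{for $\kappa \in \SU(2)$ and $s \in \R$.}
\]
For fixed $s \ge 0$, the numbers $f_\kappa(s)$ are exactly the values of
$R(F,z)/R(F,z_0)$ on the sphere $\dist(z, z_0) = s$.

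\begin{lemma} \label{L:rays} \strut
  \begin{enumerate}
    \item There is $c > 0$ such that $f_\kappa(s) \ge c \, e^{(n-2m)s}$
          for all~$\kappa$ and all $s \ge 0$.
    \item If $z_0$ minimizes $R(F,\cdot)$, then each $f_\kappa$ is strictly increasing
          on~$\R_{\ge 0}$, and $f_\kappa(s) \le (\cosh s)^n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  After scaling~$F$, we may assume that $\|L_k \cdot \gamma_0\| = 1$ for all~$k$,
  so that $R(F,z_0) = 1$. Let $p_k$ and~$q_k$ be the squared absolute values of the
  coefficients of $x$ and~$y$ in $L_k \cdot \gamma_0 \kappa$. Then $p_k + q_k = 1$,
  and by~\eqref{E:inv},
  \begin{equation} \label{E:exp}
    f_\kappa(s) = \prod_{k=1}^n (p_k e^s + q_k e^{-s})
                = \sum_{\ell=0}^n c_\ell \, e^{(n-2\ell)s} \,,
  \end{equation}
  where the coefficients $c_\ell \ge 0$ are continuous functions of~$\kappa$.

  (1) The number~$r$ of vanishing~$p_k$ is the multiplicity of the factor~$y$
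  in $F \cdot \gamma_0 \kappa$, so $r \le m$. Moreover $c_r > 0$, since $c_r$ is the
  product of the nonzero~$p_k$. Thus $c_0 + \ldots + c_m$ is positive on the compact
  group~$\SU(2)$, and we can take $c$ to be its minimum.

  (2) Since $c_r > 0$ and $n - 2r > 0$, the sum in~\eqref{E:exp} shows that
  $f''_\kappa > 0$. By minimality, $f'_\kappa(0) = 0$, so $f_\kappa$ is strictly
  increasing on~$\R_{\ge 0}$. The product in~\eqref{E:exp} shows that
  $f'_\kappa(0) = \sum_k (p_k - q_k)$, so $\sum_k p_k = \sum_k q_k = n/2$.
  The $n$~factors therefore have arithmetic mean~$\cosh s$, and their product
  is at most~$(\cosh s)^n$.
\end{proof}

By part~(1), $R(F,z)$ tends to infinity with $\dist(z,z_0)$, so it attains a minimum.
By part~(2), it does so at only one point. This justifies the following definition.

\begin{definition} \label{D:eps}
  The \emph{covariant point}~$z(F)$ is the minimizer of~$R(F,\cdot)$, and the
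  \emph{Julia invariant} is $\theta(F) = R(F, z(F))$. For $s \ge 0$ we set
  \[ \eps_F(s) = \min_{\dist(z, z(F)) = s} \frac{R(F,z)}{\theta(F)} \,,
     \qquad\text{and for squarefree~$F$,}\qquad
     \eps(F) = \inf_{s \ge 0} \frac{\eps_F(s)}{(\cosh s)^{n-2}} \,.
  \]
\end{definition}

These are the quantities used in~\cite{HS}; see Remark~\ref{R:same}.
We can now prove the theorem. Its first part ensures that the conditions
in the third part make sense.

\begin{theorem}[Hutz--Stoll] \label{T:main}
  Let $F$ be a stable complex binary form of degree~$n$.
  \begin{enumerate}
    \item The function $\eps_F \colon \R_{\ge 0} \to \R_{\ge 1}$ is a strictly
          increasing bijection. If $F$ is squarefree, then $\eps(F) > 0$.
    \item With $\delta = \dist(z(F), j)$, we have
          \[ 2^{1-n} \eps_F(\delta) \le \frac{\|F\|}{\theta(F)}
                \le 2^{-n} \binom{2n}{n} (\cosh \delta)^n \,.
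          \]
    \item Let $\gamma \in \SL(2,\C)$ and $\gamma^{-1} \cdot z(F) = t + uj$.
          Then $\|F \cdot \gamma\| > \|F\|$, provided that
          \begin{equation} \label{E:crit1}
            \frac{|t|^2 + u^2 + 1}{2u}
               > \cosh \eps_F^{-1}\Bigl(2^{n-1} \frac{\|F\|}{\theta(F)}\Bigr) \,,
          \end{equation}
          or that $F$ is squarefree and
          \begin{equation} \label{E:crit2}
            \frac{|t|^2 + u^2 + 1}{2u}
               > 2 \Bigl(\frac{2 \|F\|}{\eps(F) \theta(F)}\Bigr)^{1/(n-2)} \,.
          \end{equation}
  \end{enumerate}
\end{theorem}

\begin{proof}
  We apply Lemma~\ref{L:rays} with $z_0 = z(F)$, so that $\eps_F = \min_\kappa f_\kappa$.

  (1) The function $\eps_F$ is continuous, because $f_\kappa(s)$ is continuous
  in~$(\kappa,s)$ and $\SU(2)$ is compact. If $0 \le s < s'$ and $\kappa$ attains
  the minimum at~$s'$, then $\eps_F(s) \le f_\kappa(s) < f_\kappa(s') = \eps_F(s')$.
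  Also $\eps_F(0) = 1$ and $\eps_F(s) \ge c \, e^{(n-2m)s} \ge c \, (\cosh s)^{n-2m}$.
  So $\eps_F$ is onto~$\R_{\ge 1}$, and $\eps(F) \ge c$ when $m = 1$.

  (2) The point~$j$ has distance~$\delta$ from~$z(F)$, so
  $\eps_F(\delta) \le R(F,j)/\theta(F) \le (\cosh \delta)^n$.
  Multiply by the inequalities of Proposition~\ref{P:average}.

  (3) Put $B = 2^{n-1} \|F\|/\theta(F)$, which is at least~$1$ by~(2), and
  $s = \dist(t + uj, j) = \dist(z(F), \gamma \cdot j)$. By~\eqref{E:dist},
  condition~\eqref{E:crit1} says that $\eps_F(s) > B$. Condition~\eqref{E:crit2}
  says that $\eps(F) (\cosh s)^{n-2} > B$, which again gives $\eps_F(s) > B$.
  In either case, Proposition~\ref{P:average} for~$F \cdot \gamma$ and~\eqref{E:inv} yield
  \[ \|F \cdot \gamma\| \ge 2^{1-n} R(F, \gamma \cdot j)
        \ge 2^{1-n} \theta(F) \, \eps_F(s) > \|F\| \,. \qedhere
  \]
\end{proof}

We close with three remarks on the relation to~\cite{HS}. The proof above does not
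depend on them.

\begin{remark} \label{R:same}
  In~\cite{HS}, $\eps_F$ is defined after passing to $F_0 = F \cdot \gamma_0$ with
  $z(F_0) = j$. By~\eqref{E:inv}, this gives the function in Definition~\ref{D:eps}.
  The constant~$\eps(F)$ appears in~\cite[(4.2)]{HS} in the form
  \[ \inf_{\phi \in \Sph^2,\; 0 \le \rho < 1}
        \frac{\prod_k (1 + \langle \phi, \phi_k \rangle \rho)}{1 - \rho^2} \,,
  \]
  where the~$\phi_k$ are the roots of~$F_0$ on the Riemann sphere~$\Sph^2$.
  This agrees with our definition. Indeed, with $\rho = \tanh s$, \eqref{E:exp} reads
  \[ \frac{f_\kappa(s)}{(\cosh s)^{n-2}}
        = \frac{\prod_k (1 + (p_k - q_k) \rho)}{1 - \rho^2} \,.
  \]
  Here $p_k - q_k = \langle \phi, \phi_k \rangle$, where $\phi$ is the image under
  the rotation~$\kappa$ of the pole corresponding to $0 \in \C$, and
  this point runs through all of~$\Sph^2$.
\end{remark}

\begin{remark}
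  The variant for real forms mentioned in~\cite{HS} has the same proof.
  If $F$ is real, then $R(F, \bar{t} + uj) = R(F, t + uj)$, so by uniqueness $z(F)$ lies
  in the hyperbolic plane $\HH = \{t + uj \in \HH_3 : t \in \R\}$. One may then take the
  minimum in Definition~\ref{D:eps} over $z \in \HH$ only. Choosing
  $\gamma_0 \in \SL(2,\R)$ and letting $\kappa$ run through~$\SO(2)$, we obtain
  Theorem~\ref{T:main} for this possibly larger~$\eps_F$ and for $\gamma \in \SL(2,\R)$.
\end{remark}

\begin{remark}
  The theorem does not involve the value of~$c$, but the separation argument
  of~\cite{HS} supplies one if it is wanted. In the proof of Lemma~\ref{L:rays},
  let $d$ be the least absolute value of the determinant of two non-proportional forms
  among the $L_k \cdot \gamma_0$. This determinant is unchanged by~$\kappa$, so
  $\sqrt{p_k} + \sqrt{p_{k'}} \ge d$ for every such pair. Hence $p_k \ge d^2/4$
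  for at least $n - m$ indices~$k$. Since every factor in~\eqref{E:exp} is at
  least~$e^{-s}$ for $s \ge 0$, the value $c = (d/2)^{2(n-m)}$ is admissible.
\end{remark}


\end{document}
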